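\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{The Exact Price of Sybil-Proof Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bitcoin node that forwards a transaction creates rivals for its fee. Paying for forwarding helps, but it also invites nodes to pad the forwarding chain with clones. Babaioff, Dobzinski, Oren and Zohar resolved this conflict on a forest of $t\ge 15$ complete $d$-ary trees of height $H$, for $d\ge3$. Their scheme pays at most $3$ times the minimal fee in expectation and $2+\log_d H$ times in the worst case. It informs a $(t-7)/t$ fraction of the network after a suitable order of elimination of weakly dominated strategies.

We determine the optimal worst-case payment in their model. For all $t\ge2$, $d\ge3$ and $H\ge2$ it is exactly $t/(t-1)$. Our scheme informs the entire network, and it does so under \emph{every} complete order of elimination. Under any cheaper scheme, no order eliminates the outcome in which nothing is forwarded. Both remaining hypotheses are necessary: no scheme works with one seed, and for $d\le2$ and fixed $t$ the worst-case payment for informing the entire network must tend to infinity with $H$.
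\end{abstract}

\section{Introduction}

Someone who hears about a prize has a reason to keep quiet, since every friend who is told becomes a rival. The winners of DARPA's 2009 search for ten red balloons overcame this by rewarding the whole chain of recruiters behind each find. Babaioff, Dobzinski, Oren and Zohar~\cite{BDOZ} pointed out that Bitcoin faces the same difficulty. The fee of a transaction goes to the node that authorizes it, so a node improves its odds by not forwarding it. Bitcoin identities are free, however, so a node can pose as several consecutive recruiters. A reward scheme must make both withholding and such \emph{Sybil attacks} unprofitable.

The Hybrid scheme of \cite{BDOZ} shows that constantly many initial recipients and a constant expected payment are enough. It leaves open how much the sender really has to commit, and how many nodes she has to contact. It also leaves open whether the result depends on the order in which the nodes rule out bad strategies, and whether the assumption of three children per node is needed. We answer these four questions.

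\subsubsection*{The Model}

We use the model of \cite{BDOZ}. The network consists of $t$ complete $d$-ary trees, each with $H\ge2$ layers. The roots are called \emph{seeds}. They have depth $1$ and receive the transaction from the sender. The transaction travels down the trees along with a signed chain of identities. A node may append clones of itself to the chain, but cannot erase anything. The \emph{position} of a node is the index of its first identity in the chain.

A \emph{reward scheme} specifies a maximal chain length $L\ge1$ and rewards $r(i,h)\ge0$ for $1\le i\le h\le L$. Both may depend on the seed. If the transaction is authorized with a chain of length $h$, the $i$th identity, counted from the seed, receives $r(i,h)$. The authorizer must receive the minimal fee, so $r(h,h)\ge1$. Longer chains earn nothing. The \emph{worst-case payment} $P$ is the largest value of $\sum_i r(i,h)$ over all seeds and all $h$.

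A node \emph{competes} if it receives the transaction at a position $p\le L$. It then takes an \emph{action}. For each child it either chooses a position in $\{p+1,\dots,L\}$, filling the gap with clones, or withholds the transaction. It also chooses the length $h\in\{p,\dots,L\}$ of the chain that it will report if it authorizes. A \emph{strategy} lists an action for every position that the node can have. The authorizer is uniformly distributed among the competing nodes, and a node's utility is the expected total reward of its identities.

The \emph{honest} action gives every child position $p+1$ and reports $h=p$. The honest strategy takes this action at every position. A profile \emph{fully propagates} if all nodes compete and each has position equal to its depth.

An \emph{elimination sequence} $T_0\supseteq T_1\supseteq\dots\supseteq T_J$ starts with the set $T_0$ of all profiles. Each step deletes one or more strategies that are weakly dominated, within the current set, by other strategies of the same node. The sequence is \emph{complete} if nothing can be deleted from $T_J$. We call a scheme \emph{successful} if
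\begin{enumerate}
\item[(S1)] the honest profile survives every elimination sequence, and
\item[(S2)] some elimination sequence leaves only profiles that fully propagate.
\end{enumerate}
Both conditions follow from the guarantee in \cite{BDOZ} when it is required of the whole network.

\subsubsection*{Our Results}

Our main result is an explicit scheme together with a matching lower bound.

\medskip\noindent{\bf Theorem:} For all $t\ge2$, $d\ge3$ and $H\ge2$, the smallest worst-case payment of a successful scheme is exactly $t/(t-1)$. It is attained by a scheme in which every complete elimination sequence leaves only profiles that fully propagate.

\begin{center}
\begin{tabular}{l|cc}
Guarantee & Hybrid scheme \cite{BDOZ} & This paper\\ \hline
Number of seeds & $t\ge15$ & $t\ge2$ (optimal)\\
Worst-case payment & $2+\log_dH$ & $t/(t-1)$ (optimal)\\
Expected payment & $3$ & $t/(t-1)$\\
Fraction informed & $(t-7)/t$ & $1$\\
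Orders that force propagation & one & all
\end{tabular}
\end{center}

Here is why $t/(t-1)$ appears. A seed facing only the other seeds can keep the whole payment $P$ with probability $1/t$. A descendant who authorizes brings it at most $P-1$. So forwarding can begin only if $P-1\ge P/t$. This seems to spend the entire overhead on the seed and leave nothing for the deeper layers. But the same money can be used again. At first a seed forwards only after padding the chain to its full length. Once all seeds do so, there is more competition, and each seed is willing to release part of its share to finance one more layer. The process repeats, and the amounts released shrink geometrically.

The theorem cannot be extended to other values of $t$ or $d$.

\medskip\noindent{\bf Theorem:} No scheme is successful when $t=1$. A successful scheme has $P=\Omega(H/t)$ when $d=1$, and $P=\Omega\big(\log H/(t+\log\log H)\big)$ when $d=2$.

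\medskip\noindent Thus, for fixed $t$ and $d$, successful schemes with a worst-case payment independent of $H$ exist if and only if $t\ge2$ and $d\ge3$. All our lower bounds allow arbitrary rewards $r(i,h)$, different rules for different seeds, and chains longer than $H$.

\subsubsection*{Related Work}

The closest work is \cite{BDOZ}. Besides the model, we take three ideas from it: paying the authorizer for the unused part of the chain, eliminating strategies one layer at a time, and comparing an action with the one that removes a clone in front of the worst-treated child. Its impossibility theorem concerns dominant strategies and gives no lower bound on payments under iterated elimination.

Ersoy, Ren, Erkin and Lagendijk~\cite{EREL} divide a fixed fee among the relays of a $2$-connected network. Their shares decrease geometrically away from the sender, and so does the amount left for the authorizer. Our shares, apart from the seed's, decrease in the opposite direction. Their Propagation Lemma contains the one-step comparison behind the inequality $P-1\ge P/t$.

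Chen and Li~\cite{CL} let each relay choose how much of a fixed prize to keep, subject to a minimum charge. For $t>d\ge3$ they show that full propagation survives all elimination orders and is singled out by a special class of orders. Their model puts no floor under the winner's share, so it does not bound the payment as measured here. In query incentive networks \cite{KR,CWYZ}, nodes relay a question toward those who hold an answer, and do not compete with their recruits. Kleinberg and Raghavan~\cite{KR} found a threshold at branching factor $2$ in that setting as well.

Iterated weak dominance generally depends on the order. Marx and Swinkels~\cite{MS} prove order independence for games in which a player's indifference between two of its strategies is shared by all players. Our game is not of this kind, since a node can be indifferent about which child to favor. We use a restricted form of their idea in Claim~\ref{clm-ties}. Comparing actions at a single information set is in the spirit of conditional dominance \cite{SW}. All the facts that we need are proved below.

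\subsubsection*{Future Research}

Our optimality results concern the worst-case payment, which is the amount the sender must commit. We do not determine the optimal expected payment. For $d\le2$ we prove that the worst-case payment is unbounded, but we do not determine its rate of growth. It would also be interesting to find the exact optimum when processing powers differ.

\section{An Optimal Reward Scheme}

\subsection{The Basic Building Blocks: Fixed-Total Schemes}

Set $L=H$, and say that position $p$ has \emph{level} $H-p+1$. A \emph{fixed-total scheme} is given by numbers $1=R_1<R_2<\dots<R_H$. Write $\beta_l=R_l-R_{l-1}$ for $l\ge2$, and $\beta_1=0$. An identity of level $l$ receives $R_l$ if it authorizes and $\beta_l$ if it relays. Every chain therefore costs exactly $R_H$. Equal increments give essentially the almost-uniform schemes of \cite{BDOZ}.

A node of level $l$ that authorizes earns $R_l$ whatever length it reports, and its report does not affect any other node. As in \cite{BDOZ}, we omit the report from the actions of such a scheme. An action at level $l$ is then a vector $(y_1,\dots,y_d)\in\{0,\dots,l-1\}^d$ of levels for the children, where $0$ means withholding. The node earns $R_l-R_{y_i}$ when the authorizer is in the subtree of child $i$. An action is dishonest exactly when its smallest entry is at most $l-2$.

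\subsection{The Final Construction: The Tapered Scheme}

The \emph{Tapered scheme} is a fixed-total scheme with $R_H=t/(t-1)$. If $(t,d)\ne(2,3)$, we set
\[
R_l=\frac{t-(3/4)^{l-1}}{t-1}\qquad(1\le l<H).
\]
The case $(t,d)=(2,3)$ is tighter. There we use the following increments for $l<H$:
\[
\beta_2=0.15,\qquad \beta_3=0.14,\qquad \beta_4=0.12,\qquad \beta_l=0.1\cdot0.82^{\,l-5}\quad(l\ge5).
\]
Their sum is less than $0.41+0.1/0.18<1$, so $R_{H-1}<R_H=2$.

\begin{theorem}\label{thm-main}
Let $t\ge2$, $d\ge3$ and $H\ge2$. The Tapered scheme pays exactly $t/(t-1)$ on every chain, and has the following properties.
\begin{enumerate}
\item The honest profile survives every elimination sequence.
\item Some elimination sequence leaves only the honest profile.
\item Every complete elimination sequence leaves only profiles that fully propagate.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-main}}

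\subsubsection{Notation and Facts about Elimination}

This part applies to any reward scheme. The position of a node depends only on the strategies of its ancestors, so we can compare its actions one position at a time.

Let $a,b$ be actions of $v$ at position $p$. We say that $b$ is \emph{at least as good as $a$ in $T_j$} if, in every profile of $T_j$ that gives $v$ position $p$, the utility of $v$ from taking $b$ is at least its utility from taking $a$. If one of these inequalities is strict, $a$ is \emph{dominated in $T_j$}. Neither action has to belong to a surviving strategy. An action is \emph{$j$-safe} if it is not dominated in any of $T_0,\dots,T_{j-1}$.

\begin{lemma}\label{lem-safe}
In any elimination sequence the following hold for every $j$.
\begin{enumerate}
\item[(a)] For every strategy of $v$, some strategy of $v$ in $T_j$ does at least as well against all of $T_j$. Hence a strategy in $T_j$ that contains an action dominated in $T_j$ can be deleted from $T_j$.
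\item[(b)] A strategy whose actions are all $j$-safe belongs to $T_j$.
\item[(c)] For every action $a$, some $(j+1)$-safe action is at least as good as $a$ in $T_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Weak dominance is a strict partial order on a finite set, so a strategy deleted in some step is dominated by one that is kept in that step. The first assertion follows by induction. For the second, replace the dominated action by one that dominates it, and apply the first assertion to the resulting strategy.

(b) Suppose that a strategy is dominated in $T_i$, and take a profile in which the inequality is strict. The action that the strategy takes there is dominated in $T_i$.

(c) For an action $b$, let $S_i(b)$ be the sum of its utilities over the profiles of $T_i$ that give $v$ the position in question. Among the actions at least as good as $a$ in $T_j$, choose $b$ to maximize $(S_j(b),S_{j-1}(b),\dots,S_0(b))$ lexicographically. An action dominating $b$ in $T_i$, with $i\le j$, would be at least as good as $b$ in each of $T_i,\dots,T_j$ and would have a larger $S_i$. This contradicts the choice of $b$.
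\end{proof}

\subsubsection{The Proof Framework}

We return to the Tapered scheme. Let $A_y=(d^y-1)/(d-1)$. The subtree of a node of level $y$ contains at most $A_y$ competitors, with equality exactly when all of them act honestly. Define
\[
K_y=1+(t-1)A_{y+1},\qquad K'_y=t+1+(td-1)A_{y+1}.
\]
For a dishonest action $a$, let $a^+$ be obtained by adding $1$ to the first of its smallest entries. When a node $v$ is under discussion, $K$ denotes the number of competitors that are not proper descendants of $v$. This count includes $v$.

\begin{lemma}\label{lem-main}
Fix a profile in which $v$ takes a dishonest action $a$ with smallest entry $y$. Suppose that
\begin{enumerate}
\item[(i)] under both $a$ and $a^+$, each child of $v$ that is given a level $z\le y+1$ has $A_z$ competitors in its subtree, and
\item[(ii)] $K\ge K_y$ if $v$ is a seed, and $K\ge K'_y$ otherwise.
\end{enumerate}
Then switching to $a^+$ does not decrease the utility of $v$. If all nodes of the other trees compete, then (ii) holds automatically and the utility strictly increases.
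\end{lemma}

We prove the lemma in Section~\ref{sec-calc}. First we derive the theorem from it.

\begin{proof}[Proof of part 1]
Suppose that the descendants of $v$ and all nodes of the other trees are honest. Repeated application of Lemma~\ref{lem-main} turns any dishonest action of $v$ into the honest one, with a strict gain at each step. So in this situation the honest action is the unique best action.

Now suppose that the honest profile is in $T_j$. If $v$ has level $l$ in some profile of $T_j$, keep the strategies of its ancestors and make everyone else honest. The resulting profile is in $T_j$, and it shows that the honest action at level $l$ is not dominated. At levels that $v$ never has in $T_j$, no action is dominated. By induction and Lemma~\ref{lem-safe}(b), honest actions are safe at every stage and the honest profile survives.
\end{proof}

Call a profile \emph{$y$-generous} if every competitor, of level $l$ say, gives each child a level of at least $\min\{y,l-1\}$.

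\begin{lemma}\label{lem-generous}
Suppose that $v$ takes a dishonest action $a$ with smallest entry $y$, and that the profile is $y$-generous both before and after $v$ switches to $a^+$. Suppose also that $v$ is a seed, or that all children of seeds have level at least $y+1$. Then conditions (i) and (ii) hold.
\end{lemma}
\begin{proof}
In a $y$-generous profile, a node of level at least $z$, where $z\le y+1$, has at least $A_z$ competitors in its subtree. This follows by induction on $z$, since its children have level at least $z-1$. Condition (i) follows.

If $v$ is a seed, count $v$ and $A_{y+1}$ competitors in each other tree. Otherwise count $v$, the $t$ seeds, and $A_{y+1}$ competitors in each of the $td-1$ subtrees that are rooted at depth $2$ and do not contain $v$. This gives (ii).
\end{proof}

\begin{proof}[Proof of part 2]
We use rounds $y=0,\dots,H-2$. Round $y$ deletes, one at a time, all remaining strategies that contain a dishonest action with smallest entry $y$. It treats the seeds first.

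Throughout round $y$ all profiles are $y$-generous, even after one such action $a$ is replaced by $a^+$. Once the seeds have been treated, their children have level at least $y+1$. So $a^+$ is at least as good as $a$, by Lemmas~\ref{lem-main} and~\ref{lem-generous}.

For a strict inequality we need a surviving profile in which the node has the required level and the other trees are honest. For a seed, use the honest profile. For a node of depth $k\ge2$ and a level $l$ with $y+2\le l\le H-k+1$, let its seed give every child level $l+k-2$, and let everyone else be honest. This strategy of the seed has not been deleted, because $l+k-2>y$.

Lemma~\ref{lem-safe}(a) now justifies each deletion. After the last round only the honest strategies remain.
\end{proof}

Part 3 needs another argument. An arbitrary order can make a level unreachable before the bad actions at that level have been removed. Those actions may then survive forever, and $a^+$ may lead to them.

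\begin{proof}[Proof of part 3]
Let $T=T_J$ be the last set of a complete sequence. It contains the honest profile. By Lemma~\ref{lem-safe}(a), no strategy in $T$ contains an action that is dominated in $T$. Say that an action is \emph{played} if it is actually taken in some profile of $T$. Call a tree \emph{faulty} if a dishonest action is played in it. We must show that no tree is faulty.

\paragraph{Case I: exactly one tree is faulty.}
Let $v$ be a deepest node that plays a dishonest action $a$. Both $a$ and the honest action belong to strategies of $v$ in $T$. So in any profile of $T$ that gives $v$ this level, the descendants of $v$ act honestly after either action. The other trees act honestly too. By the proof of part 1, the honest action is strictly better. Thus $a$ is dominated in $T$, a contradiction.

\paragraph{Case II: at least two trees are faulty.}
We first show that behavior at unreachable levels can be repaired.

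\begin{claim}\label{clm-ties}
Every strategy $\sigma_w$ of a node $w$ in $T$ has a substitute $\tilde\sigma_w$ in $T$ with two properties. It is honest at every level that $w$ never has in $T$. In any profile of $T$, replacing $\sigma_w$ by $\tilde\sigma_w$ preserves the number of competitors in the subtree of $w$.
\end{claim}
\begin{proof}
At levels that $w$ never has, use the honest action. At any other level, replace the action $a$ of $\sigma_w$ by a $(J+1)$-safe action $b$ that is at least as good in $T$. The resulting strategy is in $T$ by Lemma~\ref{lem-safe}(b).

Since $a$ is not dominated in $T$, the actions $a$ and $b$ have equal utility throughout $T$. Fix surviving strategies in the tree of $w$ that give $w$ this level. Then the equality reads
\[
\frac{X_a}{K+n_a}=\frac{X_b}{K+n_b}.
\]
Here $n_a,n_b$ count the competing proper descendants of $w$, and $X_a,X_b>0$ are its rewards summed over all possible authorizers. These four numbers do not depend on the other trees. One of the other trees is faulty, and it can also be honest, so $K$ takes at least two values. Hence $X_a(K+n_b)=X_b(K+n_a)$ is an identity in $K$. It follows that $X_a=X_b$ and $n_a=n_b$.
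\end{proof}

Let $y$ be the smallest entry that occurs in any played dishonest action. Every profile of $T$ is $y$-generous. Choose a node $v$ that plays a dishonest action $a$ with this entry, at level $l$ say, and choose $v$ to be a seed if possible. If $v$ is not a seed, all children of seeds have level at least $y+1$ throughout $T$.

Let $c$ be the child whose level is raised by $a^+$. By Lemma~\ref{lem-safe}(a), some strategy of $v$ in $T$ has an action $b$ at level $l$ that is at least as good as $a^+$ in $T$. We show that $b$ dominates $a$.

Let $\sigma\in T$ give $v$ level $l$. Obtain $\tilde\sigma\in T$ by applying Claim~\ref{clm-ties} to the nodes in the subtree of $c$, one at a time. Write $U(a,\sigma)$ for the utility of $v$ from taking $a$ against $\sigma$. We claim that
\begin{equation}\label{eq-chain}
U(b,\sigma)=U(b,\tilde\sigma)\ge U(a^+,\tilde\sigma)\ge U(a,\tilde\sigma)=U(a,\sigma).
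\end{equation}
Once the action of $v$ is fixed, the subtree of $c$ affects $v$ only through its number of competitors. Both $a$ and $b$ belong to strategies in $T$, so Claim~\ref{clm-ties} gives the two equalities. The first inequality holds by the choice of $b$.

For the second inequality, note that the substitutes are honest at every level up to $y+1$. At unreachable levels this holds by construction. At a reachable level, a dishonest action would be played and would have an entry below $y$. So $\tilde\sigma$ is $y$-generous whether $v$ takes $a$ or $a^+$, and Lemmas~\ref{lem-generous} and~\ref{lem-main} apply.

When the other trees are honest, the second inequality in \eqref{eq-chain} is strict. Thus $a$ is dominated in $T$, a contradiction.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem-main}}\label{sec-calc}

Let $v$ have level $l\ge y+2$, let $a=(y_1,\dots,y_d)$, and let child $i$ have $n_i$ competitors in its subtree. Omitting the terms with $y_i=0$, the utility of $v$ is
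\[
U=\frac{R_l+\sum_i(R_l-R_{y_i})n_i}{K+\sum_in_i}.
\]
Put $\alpha_y=A_y/d^y<1/(d-1)$. By (i), switching to $a^+$ adds $d^y$ to the denominator and $\theta d^y$ to the numerator, where
\[
\theta=R_l-R_{y+1}-\beta_{y+1}\alpha_y .
\]
So the change in utility has the sign of $\theta-U$. We have
\[
(U-\theta)\Big(K+\sum_in_i\Big)=R_l-\theta K+\sum_i(R_l-R_{y_i}-\theta)n_i .
\]
A child of level $y$ or $y+1$ contributes exactly $\beta_{y+1}\alpha_yA_{y+1}$ to the last sum, because $(1+\alpha_y)A_y=\alpha_yA_{y+1}$. A child of higher level contributes at most $(\beta_{y+1}\alpha_y-\beta_{y+2})n_i$. This is nonpositive, since in that case $y+2<H$ and $\beta_{y+2}\ge\frac34\beta_{y+1}$. The right-hand side is therefore at most $K\cdot\Phi(l,y,K)$, where
\[
\Phi(l,y,K)=\frac{R_l}{K}+\beta_{y+1}\alpha_y\Big(1+\frac{dA_{y+1}}K\Big)-(R_l-R_{y+1}).
\]
The function $\Phi$ is strictly decreasing in $K$ and nonincreasing in $l$.

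\begin{claim}\label{clm-numbers}
$\Phi(H,y,K_y)\le0$ for $0\le y\le H-2$, and $\Phi(y+2,y,K'_y)<0$ for $0\le y\le H-3$.
\end{claim}

The claim gives the first assertion of the lemma. For the second, suppose that all nodes of the other trees compete. A seed then has $K=1+(t-1)A_H>K_y$. Any other node has $y+3\le H$, so
\[
K\ge2+(t-1)A_H\ge t+1+(t-1)d^2A_{y+1}\ge K'_y .
\]
In both cases $\Phi<0$, as required.

\begin{proof}[Proof of Claim \ref{clm-numbers}]
For $y=0$ we have $\Phi(H,0,t)=R_H/t-(R_H-1)=0$. Also $K'_0\ge4t$ and $(4t-1)\beta_2>1$, so $\Phi(2,0,K'_0)<0$. From now on let $y\ge1$, and write $A=A_{y+1}$.

\paragraph{Case I: $(t,d)\ne(2,3)$.}
Here $R_H-R_{y+1}=3\beta_{y+1}$ and $K_y\ge t(1+A)/2$. Hence
\[
\frac{\Phi(H,y,K_y)}{\beta_{y+1}}\le\frac{8(4/3)^{y-1}}{1+A}+(d+1)\alpha_y-3 .
\]
For $y=1$ this is at most $\frac85+\frac43-3<0$. For $y\ge2$ we have $A\ge13\cdot3^{y-2}$, and it is at most $\frac{32}{39}+2-3<0$.

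After division by $\beta_{y+1}$, the second inequality of the claim reads
\begin{equation}\label{eq-inner}
\frac{4t(4/3)^{y-1}-9/4}{K'_y}+\alpha_y\Big(1+\frac{dA}{K'_y}\Big)<\frac34 .
\end{equation}
If $d\ge4$, then $K'_y\ge t(1+\frac72A)\ge18t\cdot4^{y-1}$ and $dA/K'_y<d/(2d-1)\le\frac47$. So the left-hand side is less than $\frac29+\frac13\cdot\frac{11}7=\frac{47}{63}<\frac34$.

If $d=3$, then $t\ge3$. Put $u=3^y$. We have
\[
K'_y=4tu+\frac{(t-3)(u-1)}2\ge4tu,\qquad \frac34-\alpha_y=\frac{u+2}{4u},\qquad 3\alpha_yA\le\frac{9u-11}4 .
\]
Thus \eqref{eq-inner} follows from
\[
t\big(u+2-4(4/3)^{y-1}\big)>\tfrac94u-5 .
\]
The right-hand side is positive, so it suffices to check $t=3$, where the inequality is $\frac34u+11>12(4/3)^{y-1}$. For $y=1,2,3$ this says $13.25>12$, $17.75>16$ and $31.25>64/3$. For $y\ge4$ the term $\frac34u$ alone suffices.

\paragraph{Case II: $(t,d)=(2,3)$.}
Now $K_y=1+A$, and
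\[
\Phi(H,y,K_y)<2/K_y+2\beta_{y+1}-(2-R_{y+1}).
\]
For $y=1$ the right-hand side is $0.4+0.3-0.85<0$. For $y\ge2$ we have $2-R_{y+1}\ge4\beta_{y+1}$. Indeed, $0.71\ge0.56$ and $0.59\ge0.48$ cover $y=2,3$, and for $y\ge4$ the geometric tail gives $2-R_{y+1}>\frac{0.82}{0.18}\beta_{y+1}$. Moreover, $\beta_{y+1}K_y$ equals $1.96$ at $y=2$ and increases with $y$. So the right-hand side is again negative.

For the second inequality, $K'_y=3+5A$, and we need
\[
R_{y+2}+\beta_{y+1}\alpha_y(K'_y+3A)<\beta_{y+2}K'_y .
\]
The first four cases are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$y$&1&2&3&4\\ \hline
$K'_y$&23&68&203&608\\
left side, rounded up&3.04&8.07&20.18&49.55\\
right side&3.22&8.16&20.3&49.856
\end{tabular}
\end{center}
For $y\ge5$ we have $\alpha_y(1+3A/K'_y)<0.8$, so $\Phi(y+2,y,K'_y)<2/K'_y-0.02\,\beta_{y+1}$. This is negative because $\beta_{y+1}K'_y\ge0.082\cdot1823>100$.
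\end{proof}

\section{Impossibility Results}

We now consider arbitrary reward schemes, and the reported chain length is again part of an action.

\subsection{Smaller Payments and a Single Seed}

\begin{theorem}\label{thm-lower}
If a scheme has worst-case payment $P$ with $(t-1)P<t$, then every elimination sequence retains a profile in which only the seeds compete. In particular, a successful scheme has $t\ge2$ and $P\ge t/(t-1)$.
\end{theorem}
\begin{proof}
Let $Q_s\le P$ be the largest total reward of a chain that starts at seed $s$. Say that $s$ \emph{hoards} if it informs no child and reports a chain of its own identities worth $Q_s$.

Suppose that hoarding is $j$-safe for every seed, as it is for $j=0$. Then $T_j$ contains a profile in which all seeds hoard, and $s$ earns $Q_s/t$ in it. An action that creates $n\ge1$ competing descendants earns at most
\[
\frac{Q_s+n(Q_s-1)}{t+n}<\frac{Q_s}t,
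\]
since $Q_s-1<Q_s/t$. An action that informs no child is never better than hoarding. So hoarding is not dominated in $T_j$, and the theorem follows by induction.
\end{proof}

\subsection{Paths and Binary Trees}

\begin{theorem}\label{thm-binary}
Let $P$ be the worst-case payment of a successful scheme. If $d=1$, then $P\ge(H-3)/(2t)$. If $d=2$, then
\[
\Big\lfloor\frac{\log_2H-1}2\Big\rfloor<3P\big(48t+6\lceil\log_2(48tP)\rceil\big).
\]
In particular, for $d=2$ we have $P=\Omega\big(\log H/(t+\log\log H)\big)$.
\end{theorem}

The proof for $d=2$ has two parts. Equilibrium forces the relay rewards near the end of the chain to be small, so nodes placed there may refuse to forward. We then show that no elimination order stops the seeds from placing their children there.

\subsubsection{Consequences of Equilibrium}

Fix a successful scheme. Then $t\ge2$, and $L\ge H$ for every seed. By (S1) and Lemma~\ref{lem-safe}(a), honest actions are safe at every stage of every elimination sequence. In particular they are not dominated in $T_0$, where every position is reachable. Hence
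\begin{equation}\label{eq-report}
r(p,p)\ge\sum_{i=p}^hr(i,h)\qquad(p\le h\le L).
\end{equation}

The honest profile is a Nash equilibrium. To see this, apply Lemma~\ref{lem-safe}(a) to the last set in (S2). Against the honest profile, any deviation is matched by a strategy that forwards honestly, and by \eqref{eq-report} that strategy gains nothing from its report.

Fix a seed. For $p<H$ let
\[
g_p=r(p,p+1),\qquad w_p=\sum_{h=p+1}^Hd^{\,h-p-1}r(p,h).
\]
By \eqref{eq-report}, $\sum_pg_p\le r(1,1)-r(H,H)<P$. The \emph{income} of a node from a set of competitors is its reward summed over all authorizers in that set. In the honest profile, $w_p$ is the income of a node of depth $p$ from the subtree of one child.

Giving that child a later position does not increase the number of competitors. In equilibrium it therefore cannot increase this income. Position $p+2$ and an arbitrary position $h$ give, respectively,
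\begin{align}
w_p&\ge\frac{w_p-g_p}d+w_{p+1}&&(p\le H-2),\label{eq-rec}\\
w_p&\ge\sum_{i=p}^{h-1}r(i,h)&&(p<H,\ p<h\le L).\label{eq-jump}
\end{align}

Suppose that $d=1$. Withholding at depth $p$ removes $H-p$ of the $tH$ competitors. It is not profitable, so $w_p\ge(H-p)/(tH)$. By \eqref{eq-rec}, $w_{p+1}\le g_p$. Thus
\[
P\ge\sum_{p=2}^{H-1}w_p\ge\frac{(H-1)(H-2)}{2tH}\ge\frac{H-3}{2t},
\]
which proves the first assertion.

From now on $d=2$. Set
\[
m=\Big\lfloor\frac{\log_2H-1}2\Big\rfloor,\quad k=\lceil\log_2(48tP)\rceil,\quad M=48t+6k,\quad \eta=\frac1{3t},\quad B=2^{k+1}P .
\]
Assume, for a contradiction, that $m\ge3PM$. Then
\begin{equation}\label{eq-par}
m\ge18k,\qquad P2^{-k}\le\frac\eta{16},\qquad \frac1M\le\frac\eta{16},\qquad P+B\le\frac{2^m\eta}{32}.
\end{equation}
Call a position \emph{late} if it is at least $H-m$.

\begin{lemma}\label{lem-late}
In every chain, the relaying identities at late positions receive less than $1/M$ in total.
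\end{lemma}
\begin{proof}
Let $q=H-2m$, so that $q\ge H/2\ge4^m$. Inequality \eqref{eq-rec} reads $2w_{p+1}\le w_p+g_p$. Iterating it gives
\[
2^qw_q\le2^pw_p+2^{q-1}P\qquad(p\le q).
\]
The sum $\sum_p2^pw_p$ is the total relay reward over all authorizers in an honest tree, so it is at most $2^HP$. Averaging over $p=1,\dots,q$ gives $w_q\le P(4^m/q+\frac12)\le\frac32P$.

Now sum $2w_{p+1}\le w_p+g_p$ over $p=q,\dots,q+m-1$. This gives $\sum_{p=q+1}^{q+m}w_p\le w_q+P<3P$. Hence some $p\le H-m$ has $w_p<3P/m\le1/M$, and \eqref{eq-jump} completes the proof.
\end{proof}

\subsubsection{Silence Survives}

Fix an elimination sequence. A node is \emph{silent} if it informs no child and reports its own position. By \eqref{eq-report}, no other action that informs no child is ever better than silence. Moreover, suppose that in some profile an action creates $n$ competing proper descendants and draws income $X$ from them. If it earns at least as much as silence, then $(r(p,p)+X)/(K+n)\ge r(p,p)/K$, and so
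\begin{equation}\label{eq-average}
X\ge n/K .
\end{equation}

\begin{lemma}\label{lem-silent}
Consider a profile with at most $M$ competitors, each of which either takes a $j$-safe action or is silent at a late position. Then these silent actions are $j$-safe too.
\end{lemma}
\begin{proof}
Suppose that they are $i$-safe for some $i<j$. Replace all actions that are not actually taken by honest ones. By Lemma~\ref{lem-safe}(b), the resulting profile is in $T_i$. By Lemma~\ref{lem-late}, a late node that forwards in this profile has $X<n/M\le n/K$. By \eqref{eq-average}, it does strictly worse than by staying silent. So the silent actions are $(i+1)$-safe, and the lemma follows by induction on $i$.
\end{proof}

The following definitions are made separately for each seed. Let $f(h)=\sum_{i<h}r(i,h)$ be the \emph{relay fee} of position $h$. Define
\[
\pi=\max_{H\le e\le L}\ \frac1{2^k-1}\sum_{i=0}^{k-1}2^if(e-k+1+i),
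\]
and let $e^*$ attain the maximum. Thus $\pi$ is the largest average relay fee in a binary tree of $k$ layers that ends at position $H$ or later.

Consider a complete binary tree of $n$ nodes whose layers have consecutive positions, the last of them in $[H,L]$. The sum $F$ of the relay fees of its nodes satisfies
\begin{equation}\label{eq-fee}
F\le(\pi+\eta/16)\,n+(2^k-1)P .
\end{equation}
This is clear if the tree has fewer than $k$ layers. Otherwise its last $k$ layers split into complete trees of $k$ layers, and at most $2^{-k}n$ nodes remain. The same decomposition shows that $F\ge(\pi-\eta/16)n$ if the tree has at least $k$ layers and ends at $e^*$.

Call the seed \emph{light} if $\pi<3\eta/4$, and \emph{heavy} otherwise. For a heavy seed, put $\lambda=\pi-\eta/4>0$. If the subtree of a child contains $n$ competitors and brings the seed income $W$, its \emph{excess} is $W-\lambda n$.

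Below a heavy seed, the \emph{default} strategies are honest with one exception: nodes of depth $3k+1$ are silent at position $e^*$. A competing subtree that follows the default strategies, or the honest ones, has the shape required in \eqref{eq-fee}. Call a position $q$ \emph{rich} if a child of the seed at position $q$, with its whole subtree following the default, has excess greater than $B$.

The position $q^*=e^*-3k+1$ is late, and it is also rich. Indeed, its default subtree has $n=2^{3k}-1$ competitors and ends at $e^*$. Lemma~\ref{lem-late} and \eqref{eq-par} give $W\ge(\pi-\eta/8)n$. The excess is therefore at least $\eta n/8\ge4^kP>B$.

\begin{lemma}\label{lem-trap}
The following hold for every $j$.
\begin{enumerate}
\item Every light seed has a $j$-safe action that assigns only late positions, or none.
\item For every heavy seed, each action that assigns rich positions to both children and reports length $1$ is $j$-safe.
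\end{enumerate}
Consequently, $T_j$ contains a profile with at most three competitors in each tree.
\end{lemma}

The last assertion contradicts (S2), so this lemma completes the proof of Theorem~\ref{thm-binary}.

\begin{proof}
Both statements are trivial for $j=0$. Assume that they hold for $j$. Every seed then has a $j$-safe action that assigns only late positions; for a heavy seed, take $(q^*,q^*)$. Let the seeds take these actions and let their children be silent. By Lemma~\ref{lem-silent}, all these actions are $j$-safe. We call a tree that behaves in this way \emph{quiet}. By Lemma~\ref{lem-safe}(b), each tree can be quiet in $T_j$. This proves the last assertion for $j$.

The default strategies are also in $T_j$. To see this, fix a node of depth $3k+1$ below a heavy seed. Let the seed take $(q^*,q^*)$, let the other ancestors of the node be honest, and let all remaining competitors in this tree be silent. Keep the other trees quiet. There are at most $3t+6k\le M$ competitors, and the node is silent at position $e^*$. So Lemma~\ref{lem-silent} applies.

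We now prove the two statements for $j+1$.

\paragraph{Light seeds.}
By Lemma~\ref{lem-safe}(c), some $(j+1)$-safe action of the seed is at least as good as silence in $T_j$. Evaluate it when the seed's descendants are honest and the other trees are quiet. Then $K\le3t$, so its income is at least $\eta n$ by \eqref{eq-average}.

If the action assigned a position that is not late, we would have $n\ge2^m$. By \eqref{eq-fee} and \eqref{eq-par}, its income would then be at most $\frac{13}{16}\eta n+B<\eta n$. So it assigns only late positions.

\paragraph{Heavy seeds.}
Let $c$ be a child of the seed, and let all proper descendants of $c$ follow the default. We first show that at every position $q$, the child $c$ has a $j$-safe \emph{low} action, meaning one that makes the excess of its subtree at most $B$.

If $q$ is not rich, the honest action is low. If $q$ is rich, use Lemma~\ref{lem-safe}(c) to choose a $(j+1)$-safe action that is at least as good as silence in $T_j$. By the induction hypothesis, $T_j$ contains a profile in which $c$ has position $q$, its sibling is silent at $q^*$, the other trees are quiet, and the proper descendants of $c$ follow the default. In this profile $c$ has $K\le3t$. So if the chosen action creates $n$ competing proper descendants, $c$ draws an income of at least $\eta n$ from them.

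The incomes of $c$ and of the seed from these $n$ nodes both come out of their relay fees. Apply \eqref{eq-fee} to the at most two subtrees below $c$, and allow $P$ for an authorization by $c$ itself. The seed's income from the subtree of $c$ is then at most
\[
P+(\pi+\eta/16)n+2(2^k-1)P-\eta n\le\lambda n+B .
\]
So the chosen action is low.

Now let the action $a$ assign rich positions $(q_1,q_2)$ and report length $1$. Let child $i$ be honest at position $q_i$ and take a low action at every other position. Let all deeper nodes follow the default. These strategies are in $T_j$. For an action $b$ of the seed, let $n_b$ be the number of its competing proper descendants and $W_b$ its income from them. An uninformed child has excess $0$. Hence, if $b$ treats either child differently from $a$, then
\begin{equation}\label{eq-excess}
W_b-\lambda n_b<W_a-\lambda n_a .
\end{equation}

Let $U_1$ be the utility of $a$ when the other trees are quiet, and $U_2$ its utility when they are honest. In the first case $K\le3t$ and $W_a-\lambda n_a>2B\ge\lambda K$, so $U_1\ge\lambda$. In the second case $K\ge2^H>n_a$, and \eqref{eq-fee} and \eqref{eq-par} give
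\[
U_2\le\frac{\pi+\eta/16}2+\frac{P+B}{2^H}\le\frac\pi2+\frac\eta{16}\le\lambda .
\]

Suppose that $b$ is at least as good as $a$ in $T_j$. By \eqref{eq-report}, its reward for the seed's own authorization is no larger than that of $a$. Comparing the two actions in the two profiles therefore gives
\[
W_b-Un_b\ge W_a-Un_a\qquad\text{for }U=U_1\text{ and }U=U_2 .
\]
Both sides are affine in $U$, so the inequality also holds for $U=\lambda$. By \eqref{eq-excess}, $b$ treats both children as $a$ does. It can then differ from $a$ only in its report, so it is never strictly better. Hence $a$ is not dominated in $T_j$, and it is $(j+1)$-safe.
\end{proof}

\end{document}
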